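# Buffer-Free Adaptive Window Decoding based on Cluster Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Window decoding lets a surface-code decoder keep pace with the syndrome stream, at the price of a buffer of order $d$ rounds per window, where $d$ is the code distance. Adaptive switching has been observed numerically to shrink the average buffer by about 40%. We prove that the buffer can be removed almost entirely. Each window is decoded with no buffer, and its correction is screened by a new form of soft information, the *cluster lifetime*. Only the neighborhoods of rejected windows are decoded again. For every syndrome, the logical outcome equals that of global minimum-weight perfect matching. Below a constant noise strength, the switching rate and the average buffer size are exponentially small in $d$. We also give two variants that never reread an accepted window. One retains the exponentially small buffer, with a loss in error exponent that vanishes with the physical error rate $p$. The other reproduces the global correction exactly, with average buffer $O(p^{1/3}d+\log d)$ on the phenomenological decoding graph. All results are analytical, and the noise range proved for the buffer bounds is far below experimental values.

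## I. Introduction

A fault-tolerant quantum computer must interpret its syndrome data as fast as they are produced [1, 2]. For the surface code, a standard solution is window decoding [1, 3–5]. Minimum-weight perfect matching (MWPM) is run on one piece of the decoding graph at a time. The result is kept in a commit region and discarded in an adjoining buffer region.

The buffer is expensive. Without it, about $d/4$ faults can cause a logical error [4], so it is usually given a width proportional to $d$. In lattice surgery, buffers may be needed in several directions at once.

Mishima *et al.* [6] lowered this cost by starting from a small buffer and enlarging it when a spatiotemporal complementary gap (STCG) signals low confidence. At $d=11$ under circuit-level noise, their average buffer falls from 6 to about 3.7 rounds at a comparable logical error rate. Related adaptive rules appear in Refs. [7, 8]. These results rest on simulation. The agreement guarantees that we know of for windows assume a bounded total fault weight [5, 9, 10], an assumption that fails at fixed $p$ and large $d$.

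In this work, we show that the achievable reduction tends to 100%. We give three schemes based on a single kind of soft information. The table compares them at small fixed $p$.

| Scheme | Fallback reads | Accuracy relative to global MWPM | Average buffer |
|---|---|---|---|
| STCG [6] | later rounds | comparable in simulation | about 60% of the fixed buffer |
| I | earlier and later rounds | same logical outcome for every syndrome | $e^{-\Omega(d)}$ |
| II | later rounds | same path-counting bound, up to $1+O(p^{1/3}\log\frac1p)$ per edge | $e^{-\Omega(d)}$ |
| III | later rounds | same correction for every syndrome | $O(p^{1/3}d+\log d)$ |

Schemes I and II cover circuit-level noise. Scheme III needs one further geometric property, which holds for phenomenological noise.

Exact decoding without conventional windows is already known. Fusion decoders [11] keep the internal state of the matching solver and may revise matches arbitrarily far in the past [12]. Fast parallel exact matching has been analyzed in Ref. [13], and overlap has been eliminated for a Union-Find-type decoder in Ref. [14].

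The closest argument to ours is that of Zhao, Yuan and Liu [15]. They certify a minimum-weight correction by excluding short improving cycles and dense clusters, using an exhaustive search at scales of order $\log n$ on $n$ qubits. We share their principle that a sparse correction admits no long improving cycle. Our windows, however, read no overlapping data, so their output is generally not of minimum weight. We certify only its logical class, with a polynomial-time test at scale $d$. We also prove that a repair within distance $O(d)$ of the rejected windows always suffices.

Several other ingredients are borrowed. The test uses the Goemans–Williamson growth process for prize-collecting Steiner trees [16, 17]. Cluster growth was used for other soft outputs in Refs. [18, 19], and the weak/strong decoder architecture is from Ref. [20]. Our counting follows standard cluster arguments [21] and the theory of greedy lattice animals [22].

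Section II fixes the setting. Section III defines the soft information and the schemes, and Sec. IV proves their performance. Sections V and VI discuss applications and open questions.

## II. Preliminary

### A. Decoding of Surface Code

The nodes of the decoding graph $G$ are detectors. Each edge is a fault that flips two detectors, or one detector if it is a boundary edge. For an edge set $X$, we write $\partial X$ for its syndrome, $|X|$ for its size and $w(X)$ for its weight. Weights are scaled so that $1\le w(e)\le\kappa$.

Let $E$ be the actual error. A *correction* is a set $C$ with $\partial C=\partial E$, and global MWPM returns the lightest correction $C^*$. All calls to MWPM break ties by the same infinitesimal perturbation of the weights, so every optimum is unique.

A *circuit* is a simple cycle, or a simple path that begins and ends with boundary edges. Every set with empty syndrome is a disjoint union of circuits. A circuit that flips a logical observable is *logical*, and it has at least $d$ edges. Two corrections are *equivalent* if they act identically on all logical observables.

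We repeatedly use an exchange inequality. Suppose that $X$ is the lightest set obeying some constraints, and that $X\oplus P\oplus T$ obeys them too. Comparing the two weights gives

$$w(P\cap X)\le w(P\setminus X)+w(T).\tag{1}$$

When $T=\emptyset$, this implies

$$|P\setminus X|\ge |P|/(1+\kappa).\tag{2}$$

Two edges are adjacent if they share a detector. This defines connected edge sets and the distance between edges. We assume that, for all $x\ge1$, at most $\nu x^3$ edges lie within distance $x$ of any given edge.

Probabilistic statements assume local stochastic noise: $\Pr[F\subseteq E]\le p^{|F|}$ for every edge set $F$.

### B. Window Decoding

In a memory experiment, each round has $O(d^2)$ edges, and edges join equal or consecutive rounds. We use the following properties.

- **(A1)** Every detector is joined to the boundary, within its own round, by a path of weight at most $h=O(d)$.
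- **(A2)** Let $P$ be a path with one end in round $t$, the other end in round $t$ or on the boundary, and all remaining detectors in earlier rounds. Then some $T$ inside round $t$ has $\partial T=\partial P$ and $w(T)\le\rho\,w(P)$, where $\rho\ge1$.
- **(A3)** If such a path visits round $t-b$, then $T$ can be chosen with $w(T)\le w(P)-\mu b$, where $\mu>0$.

The constants $\kappa,\nu,\rho,\mu$ do not depend on $d$. Standard circuit-level graphs satisfy (A1) and (A2), because every round contains the spatial graph of the code and every edge projects onto a bounded path in it. Only Scheme III uses (A3). For the cubic lattice of uniform phenomenological noise, we may take

$$\kappa=\rho=\mu=1,\qquad h=\lfloor d/2\rfloor,\qquad \nu=11.$$

Divide the rounds into commit regions $B_1,B_2,\dots$ of $r$ rounds each, where $\max(d,2h)\le r=O(d)$. The last region may be shorter. Let $K_k$ be the set of edges whose earliest detector lies in $B_k$.

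*Buffer-free* sliding-window decoding computes in turn the lightest $M_k\subseteq K_k$ such that

$$\partial M_k=\partial E\oplus\partial M_{k-1}\quad\text{on }B_k,\qquad M_0=\emptyset.\tag{3}$$

No constraint is imposed on $B_{k+1}$. We call the sets $M_k$ *pieces*. Their union $C$ is a correction.

The *average buffer size* is the expected number of rounds per window that a decoder awaits or passes to MWPM, beyond one pass over the commit regions. For a fixed buffer, it is the usual buffer width.

## III. Adaptive Window Decoding

### A. Key Issue

The following example shows how the $d/4$ failure noted in Ref. [4] arises in the repetition code. In the last round of a window, place $k$ data faults on alternate edges, with a measurement fault one step beyond each end. The window sees $2k+2$ consecutive defects and selects the $k+1$ gaps between the faults. The next window then sees two defects at distance $2k+1$. If $2k+1>d/2$, it matches them to opposite boundaries, and a logical error occurs.

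Small mistakes of this kind are common at large $d$, so we cannot afford to switch on all of them. In the dangerous case, however, the *correction itself* is dense along a stretch of length comparable to $d$. This can be detected without any data from outside the window.

### B. Soft Information in Window Decoding

#### 1. General Theory

Call an edge set $Q$ *$\delta$-sparse* if

$$|S\cap Q|\le\delta|S|\quad\text{for every connected }S\text{ with }|S|\ge d.$$

By Eq. (2), at least a fraction $1/(1+\kappa)$ of each circuit in $C\oplus C^*$ belongs to $C$. A $\delta$-sparse correction with $\delta<1/(1+\kappa)$ is therefore equivalent to $C^*$, even if it is not locally optimal.

To use this fact, we need an efficient sparsity test, a proof that buffer-free windows usually pass it, and a local repair for those that fail.

#### 2. Cluster Lifetime

Fix a parameter $a>0$ and an edge set $M$. For each edge of $M$, give credit $a$ to one of its detectors. Let $\pi(U)$ be the total credit of a set $U$ of detectors. Run the following process on $G$ in continuous time.

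1. Each detector starts as its own cluster, with a budget equal to its credit.
2. A cluster $U$ is *active* while its budget is positive. An active cluster spends its budget at unit rate. We write $y_U$ for the amount it has spent.
3. The *load* of an edge with two detectors is the sum of $y_U$ over all past and present clusters containing exactly one of them.
4. When the load of an edge between two clusters reaches 1, the edge is recorded. The two clusters are replaced by their union, which inherits their remaining budgets. Simultaneous events are processed one at a time.

The *cluster lifetime* $\tau(M)$ is the time at which the last budget runs out. A small lifetime means high confidence. The process needs only $M$ and the geometry of $G$. It runs in polynomial time, and nearly linear implementations are known [17].

**Lemma 1.**

(a) Every connected set $S$ satisfies $a|S\cap M|\le|S|+\tau(M)$.

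(b) If $\tau(M)>t>0$, there are an integer $j\ge t/a$ and a connected set $S$ with $|S\cap M|\ge j$ and $|S|\le(2a+1)j$.

*Proof of (a).* Let $V_S$ be the detectors of $S$. All credit is eventually spent, and the credit of a detector is spent only by clusters containing it. Hence

$$a|S\cap M|\le\pi(V_S)\le\sum_{U\cap V_S\ne\emptyset}y_U.$$

Clusters containing all of $V_S$ exist at disjoint times, so they contribute at most $\tau(M)$. Every other cluster in the sum loads some edge of $S$. Loads never exceed 1, so these clusters contribute at most $|S|$. ∎

Part (b) is proved in Appendix A.

We *accept* a piece if its lifetime is at most $d$, and *flag* it otherwise. Let $Q$ be the union of the accepted pieces and $A$ the union of the flagged pieces.

**Lemma 2.** If every connected set of at most $d$ edges meets at most $\chi$ pieces, then $Q$ is $(6\chi/a)$-sparse. For sliding windows, $\chi=2$.

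*Proof.* Let $S$ be connected with $|S|\ge d$. Some walk of $2|S|$ steps traverses each of its edges twice. Cut this walk into $\lceil2|S|/d\rceil\le3|S|/d$ walks of at most $d$ steps. By Lemma 1(a), each contains at most $2d/a$ edges of any accepted piece, and so at most $2\chi d/a$ edges of $Q$. Summing proves the first claim. The second follows from $r\ge d$. ∎

### C. Switching Rules

Schemes I and II both run Eq. (3) without interruption and test each piece. Their fallbacks change $C$ by a set with empty syndrome. They therefore only update the logical Pauli frame and never alter the input of a later window.

**Scheme I (two-sided fallback).** Take $a>24(1+\kappa)$, and set

$$\ell=\max(d,\lceil4h\rceil),\qquad L=\ell+\max(d,\lceil h\rceil).$$

Let $\Gamma$ be the set of edges within distance $L$ of $A$. Output the lightest correction $\hat C$ that agrees with $C$ outside $\Gamma$.

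This takes one ordinary MWPM call for each connected component of $\Gamma$. Data farther than $L=O(d)$ from every flagged piece are never used again.

**Scheme II (forward fallback).** Commit accepted pieces at once. Hold consecutive flagged pieces until the next piece is accepted or the experiment ends. Then replace their union $A'$ by the lightest set in $G$ with syndrome $\partial A'$.

No accepted piece is reread or changed. Different runs of flagged windows can be treated separately for the following reason.

**Lemma 3.** Suppose that groups of defects are at weighted distance at least $2h$ from one another. Then their separate minimum-weight corrections are disjoint, and their union has minimum weight for the combined syndrome.

*Proof.* Decompose a joint optimum into paths that match defects to each other or to the boundary. By (A1), a path between two groups can be replaced by two paths to the boundary at no extra cost. The sum of the separate minima is thus at most the joint minimum. The symmetric difference of the separate optima has the combined syndrome, which forces equality and disjointness. ∎

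The lemma applies because the defects of different runs are at least $r\ge2h$ rounds apart.

**Scheme III (exact forward commit).** Take $a\ge4\kappa$ and a default buffer $b_0$. For window $k$, let the horizon $H$ be the larger of $kr+b_0$ and the previous horizon, capped at the final round.

1. Decode the uncommitted rounds up to $H$, with no constraint on round $H+1$. Call the solution $M$, and put $b=H-kr$.
2. Commit $M\cap K_k$ if $H$ is the final round, or if
$$\mu(a-2\kappa)(b+1)>2\kappa\,[\,2h+\tau(M)\,].\tag{4}$$
3. Otherwise, increase $H$ by one and return to step 1.

As in Ref. [6], commits are final and the buffer grows only into the future.

## IV. Theoretical Analysis

### A. Properties of the Cluster Lifetime

A long lifetime reveals a dense part of the correction. To show that this is rare, we convert it into a dense set of actual faults.

Say that $X$ is *$\beta$-explained* by $Y$ if every connected $S$ is contained in a connected $S'$ such that

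$$|S'\cap Y|\ge\beta\max\big(|S\cap X|,\ |S'\setminus S|\big).\tag{5}$$

Subsets of $X$ inherit this property.

**Lemma 4.** Suppose that $X\setminus Y$ is covered by disjoint connected subsets of $X\oplus Y$, each having at least a fraction $\beta\le1$ of its edges in $Y$. Then $X$ is $\beta$-explained by $Y$.

*Proof.* Form $S'$ by adding to $S$ every such subset that shares an edge with it. Let $m$ be their total size. Then $|S'\setminus S|\le m$ and $|S\cap X|\le|S\cap X\cap Y|+m$. The added subsets avoid $X\cap Y$, so $|S'\cap Y|\ge|S\cap X\cap Y|+\beta m$. ∎

**Lemma 5.** Let $M$ be a random subset of a fixed set of $N$ edges, and suppose that $M$ is always $\beta$-explained by $E$. If

$$q:=288\,\nu\,(a+1)^3p/\beta^3\le\tfrac12,\tag{6}$$

then $\Pr[\tau(M)>t]\le2Nq^{\beta t/a}$ for every $t>0$.

*Proof.* Suppose that $\tau(M)>t$. Take $S$ and $j$ from Lemma 1(b), and take $S'$ from Eq. (5). Put $n=|S'\cap E|$ and $\alpha=\beta/(2a+2)$. Then

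$$n\ge\beta j\ge\beta t/a,\qquad |S'|\le(2a+1)j+n/\beta\le n/\alpha.$$

Traverse $S'$ by a walk of $2|S'|$ steps that begins with an edge $f_0\in M$. List the $n$ faults as $f_1,\dots,f_n$ in order of first appearance. Let $D(f,f')$ be the larger of 1 and the distance between $f$ and $f'$. Then

$$\sum_{i=1}^nD(f_{i-1},f_i)\le2n/\alpha.\tag{7}$$

For any edge $f$ and any $\theta>0$,

$$\sum_{f'}e^{-\theta D(f,f')}\le\int_0^\infty\theta e^{-\theta x}\,\nu x^3\,dx=6\nu/\theta^3.$$

For a given $f_0$, at most $e^{2\theta n/\alpha}(6\nu/\theta^3)^n$ sequences therefore satisfy Eq. (7). At $\theta=3\alpha/2$, this is at most $(36\nu/\alpha^3)^n$.

A sequence of $n$ distinct edges lies in $E$ with probability at most $p^n$, and $36\nu p/\alpha^3=q$. Summing $q^n$ over the $N$ choices of $f_0$ and over $n\ge\beta t/a$ proves the bound. ∎

Each buffer-free window inherits the mistakes of its predecessor. The next lemma shows that these mistakes do not accumulate.

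**Lemma 6.** Let $C$ be the output of Eq. (3). Every circuit $Z\subseteq E\oplus C$ satisfies

$$w(Z)\le2(1+\rho)\,w(Z\cap E).$$

*Proof.* Put $Z_k=Z\cap K_k$. Each edge of $Z_k$ lies in exactly one of $M_k$ and $E$. If $P\subseteq Z_k$ and $T\subseteq K_k$ have the same syndrome on $B_k$, then Eq. (1) for $M_k$ gives

$$w(P)\le2w(P\cap E)+w(T).\tag{8}$$

Split $Z_k$ into connected segments, cutting also at every detector of $B_{k+1}$. An end of a segment lies on the boundary, in $B_{k+1}$ (an *exit*), or in the first round of $B_k$, where $Z$ continues into $K_{k-1}$ (an *entry*).

For each segment $P$ with an exit, we find a set $T_P$ inside the first round of $B_{k+1}$ such that $\partial T_P=\partial P$ on $B_{k+1}$ and $w(T_P)\le2\rho\,w(P\cap E)$.

- If $P$ has no entry, Eq. (8) with $T=\emptyset$ gives $w(P)\le2w(P\cap E)$. Property (A2) then supplies $T_P$. If the two exits coincide, take $T_P=\emptyset$.
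- If $P$ has an entry, it crosses the whole window, so $w(P)\ge r\ge2h$. Apply Eq. (8) with $T$ the path from the entry to the boundary given by (A1). This yields $h\le2w(P\cap E)$. Take $T_P$ to be the path from the exit to the boundary, of weight at most $h$.

Since $\partial Z=\emptyset$, the sets $Z_{k+1}$ and $\bigoplus_PT_P$ have the same syndrome on $B_{k+1}$. Equation (8) in window $k+1$ now gives

$$w(Z_{k+1})\le2w(Z_{k+1}\cap E)+2\rho\,w(Z_k\cap E).$$

This also holds for the first window, with $Z_0=\emptyset$. Summing over the windows proves the lemma. ∎

For phenomenological noise, faults thus occupy at least a quarter of every residual circuit. The example in Sec. III A attains this fraction as $d\to\infty$.

### B. Performance of Switching

#### 1. Switching Rate and Average Buffer

**Theorem 1.** Assume (A1) and (A2), put $\beta=1/[2\kappa(1+\rho)]$, and suppose that Eq. (6) holds. In Schemes I and II, window $k$ is flagged with probability at most

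$$2|K_k|\,q^{\beta d/a}.$$

The average buffer size is $O(d^4q^{\beta d/a})$, independently of the length of the experiment.

*Proof.* Decompose $E\oplus C$ into circuits. By Lemma 6, at least a fraction $\beta$ of the edges of each circuit are faults. By Lemma 4, $C$ and hence every $M_k$ is $\beta$-explained by $E$. Lemma 5 with $t=d$ gives the first claim.

In either scheme, a flagged window adds $O(r+L)=O(d)$ rounds of waiting and repeated decoding. Since $|K_k|=O(d^3)$, the second claim follows. ∎

#### 2. Exactness of the Two-sided Fallback

The next theorem makes no assumption about the noise or the shape of the windows.

**Theorem 2.** Suppose that every detector is joined to the boundary by a path of weight at most $h$. Let $C\subseteq Q\cup A$ be any correction, where $Q$ is $\delta$-sparse and

$$\delta<\frac1{2(1+\kappa)}.$$

Then the correction $\hat C$ defined in Scheme I is equivalent to $C^*$.

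*Proof.* Let $X$ denote either $C^*$ or $\hat C$.

*Step 1: a circuit $Y\subseteq X\oplus C$ that contains an edge of $A$ has no edge at distance $\ell$ or more from $A$.*

Suppose that it has such an edge $f$. Follow $Y$ from an edge of $A$ to $f$. Let $P$ consist of the first $\ell$ edges after the last edge of $A$ on the way. Then $P$ avoids $A$ and lies within distance $\ell$ of it.

Join the ends of $P$ to the boundary. This gives $T$ with $\partial T=\partial P$ and $w(T)\le2h$. Both $P$ and $T$ lie in $\Gamma$, so Eq. (1) applies to either choice of $X$.

We have $P\setminus X=P\cap C\subseteq Q$, and this set has at most $\delta\ell$ edges because $\ell\ge d$. Equation (1) gives

$$(1-\delta)\ell\le\kappa\delta\ell+2h.$$

Since $(1+\kappa)\delta<1/2$, we obtain $\ell<4h$. This contradicts the definition of $\ell$.

*Step 2: every circuit $Z\subseteq C^*\oplus\hat C$ has fewer than $d$ edges.*

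If $Z\subseteq\Gamma$, flipping $Z$ is allowed in both minimizations and improves one of them, which is impossible. So $Z$ has an edge farther than $L$ from $A$.

Suppose that $|Z|\ge d$. Let $P$ consist of $d$ consecutive edges of $Z$ including that edge. All edges of $P$ are farther than $\ell$ from $A$. Since

$$C^*\oplus\hat C=(C^*\oplus C)\oplus(\hat C\oplus C),$$

for one choice of $X$ the set $X\oplus C$ contains at least $d/2$ edges of $P$.

Decompose this $X\oplus C$ into circuits, and keep those that share an edge with $P$. They have $m\ge d/2$ edges in total, and by Step 1 they avoid $A$. Equation (2) applies to each of them; when $X=\hat C$, this is because $\hat C\oplus C\subseteq\Gamma$. At least $m/(1+\kappa)$ of their edges therefore lie in $C$, and hence in $Q$.

The union $S$ of these circuits with $P$ is connected, and $d\le|S|\le m+d/2\le2m$. Thus

$$|S\cap Q|\ge\frac{|S|}{2(1+\kappa)}>\delta|S|,$$

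contradicting sparsity. This completes Step 2, so $C^*\oplus\hat C$ contains no logical circuit. ∎

For Scheme I, Lemma 2 gives $\delta=12/a<1/[2(1+\kappa)]$. Theorems 1 and 2 together give our main result:

> **Scheme I has exactly the logical error rate of global MWPM at every noise strength. Below a constant noise strength, its average buffer size is $e^{-\Omega(d)}$.**

#### 3. Accuracy of the Forward Fallback

**Theorem 3.** Let faults be independent with probabilities $p_e$, and let $w(e)$ be proportional to $\log[(1-p_e)/p_e]$. With $\eta=12\kappa/a$, the logical error rate of Scheme II satisfies

$$P_L\le\sum_{Z\ \mathrm{logical}}\ \prod_{e\in Z}2\sqrt{p_e(1-p_e)}\;p_e^{-\eta}.\tag{9}$$

*Proof.* By Lemma 3, the output is $Q\oplus R$, where $R$ has minimum weight for the syndrome $\partial A$. If decoding fails, $E\oplus Q\oplus R$ contains a logical circuit $Z$. Equation (1) gives $w(Z\cap R)\le w(Z)/2$, and Lemma 2 gives $w(Z\cap Q)\le\eta\,w(Z)$. Hence

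$$w(Z\cap E)\ge(\tfrac12-\eta)\,w(Z).$$

Rescale $w$ to the log-likelihood weights, so that $\mathbb E\,e^{w(Z\cap E)}=\prod_{e\in Z}2(1-p_e)$. Markov's inequality and a union bound over $Z$ give Eq. (9). ∎

At $\eta=0$, Eq. (9) is the path-counting bound for global MWPM [1]. Choosing $a=\Theta(p^{-1/3})$ so that $q=1/2$ gives $\eta=O(p^{1/3})$. By Theorem 1, the average buffer is then $O(d^4)\,e^{-\Omega(p^{1/3}d)}$.

We can also compare Scheme II with the best possible decoder. Consider the unrotated code with odd $d$ under uniform phenomenological noise, and put $x_0=2\sqrt{p(1-p)}$ and $x=x_0p^{-\eta}$.

A logical circuit starts at one of $N_0$ left boundary edges and crosses $d$ layers of edges. Its first crossings of these layers are $d$ forced steps, separated by walks with at most six choices per step. For $6x<1$, Eq. (9) gives

$$P_L\le N_0\,[x/(1-6x)]^d.$$

For a lower bound, reveal to a decoder all faults outside one straight logical path. It must still decode a repetition code of length $d$, so

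$$P_{\rm opt}\ge\binom{d}{(d+1)/2}p^{(d+1)/2}(1-p)^{(d-1)/2}\ge\frac{\sqrt p\;x_0^d}{d+1}.$$

For experiments of $\mathrm{poly}(d)$ rounds, it follows that

$$\limsup_{d\to\infty}\Big(\frac{P_L}{P_{\rm opt}}\Big)^{1/d}\le\frac{p^{-\eta}}{1-6x}=1+O\!\big(p^{1/3}\log\tfrac1p\big).\tag{10}$$

The error suppression per unit distance thus approaches the optimum as $p\to0$.

#### 4. Exact Forward Commits

**Theorem 4.** Assume (A1) and (A3). Scheme III outputs $C^*$ for every syndrome. For $p$ below a constant, suitable $a$ and $b_0$ give an average buffer size $O(p^{1/3}d+\log d)$.

*Proof.* Truncate $G$ at round $H$, treating the edges into round $H+1$ as boundary edges. Let $X_H$ be the optimum on this graph. For the final round, $X_H=C^*$.

*Exactness.* We show by induction on $k$ that if window $k$ commits at horizon $H$, then every $X_{H'}$ with $H'\ge H$ agrees with all commits made so far. Horizons never decrease. By the induction hypothesis, the window solution $M$ is therefore the uncommitted part of $X_H$. This settles the case $H'=H$.

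Let $H'>H$. Restrict $X_{H'}\oplus X_H$ to the graph truncated at $H$, and decompose it into circuits of that graph. None of them contains a previously committed edge. None has empty syndrome in $G$, because it could then be flipped in both minimizations. Each is thus a path $P$ with an end in round $H+1$.

Suppose that $P$ contains an edge of $K_k$. Let $T$ be the lightest set inside round $H+1$ with $\partial T=\partial P$. By (A1) and (A3),

$$w(T)\le2h,\qquad w(P)\ge w(T)+\mu(b+1).$$

Equation (1) for $X_{H'}$, followed by Lemma 1(a), gives

$$w(P)\le2w(P\cap M)+w(T)\le\frac{2\kappa}a\,[\,w(P)+\tau(M)\,]+w(T).$$

Together these imply $\mu(a-2\kappa)(b+1)\le2\kappa[2h+\tau(M)]$, contradicting Eq. (4). So $X_{H'}$ agrees with $M$ on $K_k$.

*Buffer size.* By Eq. (2) and Lemma 4, $X_H$ is $\beta$-explained by $E$ with $\beta=1/(2\kappa)$. Choose $a=\Theta(p^{-1/3})$ so that $q=1/2$. For small $p$, this satisfies $a\ge4\kappa$.

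If $b\ge16\kappa h/(\mu a)$, a violation of Eq. (4) implies $\tau(M)>\mu ab/(8\kappa)$. By Lemma 5, a given window rejects buffer $b$ with probability at most

$$\epsilon_b=O\big(d^2(r+b)\big)\,2^{-\mu b/(16\kappa^2)}.$$

Set $b_0=\lceil16\kappa h/(\mu a)+c\log d\rceil$ for a sufficiently large constant $c$. If the buffer of window $k$ exceeds $j\ge b_0$, then some window $k-i$ with $i\ge0$ rejected the horizon $kr+j$, at buffer $j+ir$. The expected buffer is therefore at most

$$b_0+\sum_{j\ge b_0}\sum_{i\ge0}\epsilon_{j+ir}=b_0+o(1).$$

Rejected attempts add at most $\sum_{b\ge b_0}(r+b)\epsilon_b=o(1)$ rounds on average. Finally, $b_0=O(p^{1/3}d+\log d)$. ∎

## V. Potential Applications

The first application is the weak/strong decoder architecture [6, 20]. In Scheme I, the fast device holds only a commit region and runs the growth test. A larger device keeps the recent history and is invoked exponentially rarely. Theorem 2 shows that this division loses no accuracy. Both devices may use MWPM as a black box.

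The second is lattice surgery, where buffers in all directions can inflate a commit volume of $d^3$ to $27d^3$ [6]. Reference [6] leaves open how to define its refined gaps for windows of general shape. The cluster lifetime needs no such adaptation, and Appendix B extends Scheme I to blocks of any shape with well-separated seams.

The third is reaction time, for which the schemes differ. In Scheme I, a later flag can still update the logical frame of a nearby window, so a logical measurement is not final when its window is first decoded. In Scheme III, every commit is final and agrees with global MWPM whatever data arrive later.

## VI. Conclusion

We have shown that adaptive switching can reduce the average buffer from order $d$ to an exponentially small value while preserving the logical outcome of global MWPM on every syndrome. If accepted windows may not be reread, one can keep either the exponentially small buffer at a small cost in error exponent, or exactness with a buffer of $O(p^{1/3}d+\log d)$.

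The buffer bounds are asymptotic, and their constants are poor. For phenomenological noise with $a=49$, Eq. (6) requires $p\lesssim2\times10^{-11}$. We have run no simulations and do not claim an advantage over the STCG at the distances and noise rates simulated in Ref. [6]. The exactness of Schemes I and III holds at those parameters on the graphs they cover, but the present test may switch too often there.

Two questions remain. One is to find a sharper certificate for small $d$. The other is whether exact forward commits are possible with an average buffer of $o(d)$ at fixed $p$.

## Appendix A: Dense Sets from Long Lifetimes

We prove Lemma 1(b) by the pruning argument of Goemans and Williamson [16].

Stop the process at time $t$, and choose a cluster $U^*$ whose budget is still positive. Its recorded edges form a spanning tree, which restricts to a spanning tree of every earlier cluster inside $U^*$. Call a cluster $W$ *dead* if its budget was ever zero. A dead cluster satisfies $\sum_{U\subseteq W}y_U=\pi(W)$.

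While some dead cluster has exactly one edge of the current tree leaving it, delete the detectors of that cluster from the tree. Let $T$ be the tree that remains. Let $y$ be the sum of $y_U$ over all clusters that contain a detector of $T$.

*First, $y\le\pi(T)$.* Any two clusters are nested or disjoint, so the deleted detectors form a disjoint union of dead clusters. The spending inside each of these equals its credit. The total spending inside $U^*$ is at most $\pi(U^*)$. Subtracting gives the claim.

*Second, $y\ge t$.* A merged cluster with positive budget has a parent whose budget was positive at the merger. Tracing back from $U^*$, we find a detector $v$ whose cluster was active throughout $[0,t]$. This detector belongs to no dead cluster, so it lies in $T$. The clusters containing it spent $t$ in total.

*Third, $|T|\le2y$.* Every edge of $T$ has load 1, so

$$|T|=\sum_Uy_U\deg_T(U),$$

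where $\deg_T(U)$ counts the edges of $T$ leaving $U$. At any moment, contract in $T$ each current cluster that meets it. The result is a tree. It contains the active cluster of $v$, and by the pruning rule it has no inactive leaf. The degrees of its active nodes therefore sum to at most twice their number. Integrating over time gives the claim.

Exactly $j=\pi(T)/a\ge t/a$ edges of $M$ credited detectors of $T$. Adding them to $T$ gives a connected set with at most $2aj+j$ edges. ∎

## Appendix B: Adaptive Parallel Window Decoding

Let $G$ be any graph as in Sec. II A in which every detector is within weight $h$ of the boundary. Partition its detectors into blocks of arbitrary shape. Group the edges between blocks into *seams*, so that the detectors of different seams are at weighted distance at least $2h$. The first pass is a buffer-free version of the two-layer method of Refs. [3–5].

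1. Decode all blocks independently, treating seam edges as boundary edges. Drop the seam edges from each solution, and call the union of the results $C_1$.
2. The remaining defects lie on seams. For each seam, compute their minimum-weight correction in $G$, and call the union of the results $R$.

The pieces are the individual block and seam results, and $C=C_1\oplus R$ is a correction. A seam piece lies within $2h$ edges of its seam, because no path in an optimal matching weighs more than $2h$.

Let $\chi$ be a bound as in Lemma 2, and take $a>12\chi(1+\kappa)$. Then Theorem 2 applies unchanged. It remains to bound the switching rate.

By Eq. (2), the difference between a block solution and the faults touching that block splits into connected sets with fault fraction at least $1/(2\kappa)$. By Lemma 4, every block piece is $1/(2\kappa)$-explained by $E$.

Put $Y=E\oplus C_1$. These connected sets, taken over all blocks, cover $Y\setminus E$, and each edge belongs to at most two of them. Given a connected $S$, form $S'$ by adding those that share an edge with it. Let $m$ be their total size, and put $n=|S'\cap E|$. Then

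$$|S'\setminus S|\le m\le4\kappa n,\qquad|S\cap Y|\le n+m\le(1+4\kappa)n.$$

So $Y$ is $\beta_2$-explained by $E$, with $\beta_2=1/(1+4\kappa)$.

By Lemma 3, $R$ has minimum weight for the syndrome $\partial Y$. By Eq. (2) and Lemma 4, it is $\beta_1$-explained by $Y$, with $\beta_1=1/(2\kappa)$.

Applying Eq. (5) twice enlarges any connected $S$ to a connected $S''$ whose number $n$ of faults satisfies

$$n\ge\beta_1\beta_2|S\cap R|,\qquad|S''\setminus S|\le\frac n{\beta_2}+\frac n{\beta_1\beta_2}.$$

Every piece is therefore $\beta$-explained by $E$, with $\beta=\beta_1\beta_2/2$. When Eq. (6) holds, Lemma 5 shows that a piece confined to $N$ edges is flagged with probability at most $2Nq^{\beta d/a}$. This is exponentially small in $d$ whenever $\chi$ is bounded and the blocks and seam neighborhoods have size $\mathrm{poly}(d)$.
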